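\documentclass[10pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\Sy}{\mathfrak{S}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem*{thmintro}{Theorem}

\title{On homological stability for Iwahori--Hecke algebras\\ and the quantum characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove homological stability for the Iwahori--Hecke algebras of every family of Coxeter groups obtained by attaching a growing tail of type $A$ to a fixed Coxeter diagram. The ground ring and the invertible parameters are arbitrary, and the groups may be infinite. Over a field of characteristic $p$ and quantum characteristic $\ell$, the stable range has slope $2-\frac2\ell-\frac2{p\ell}$, where the last term is omitted if $p=0$. This slope is optimal in type $A$. The proof rests on a linear vanishing range for extensions between the sign and the trivial module, and on a divided power structure on the first extensions that do not vanish.
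\end{abstract}

\section{Introduction}

An Iwahori--Hecke algebra $\He$ has a trivial module $\one$, and hence homology groups $H_i(\He)=\Tor_i^{\He}(\one,\one)$. When all parameters equal $1$, these are the homology groups of the underlying Coxeter group. Nakaoka \cite{Nak} showed that the homology of the symmetric group $\Sy_n$ in a fixed degree is eventually independent of $n$.

Hepworth extended Nakaoka's theorem in two directions. The first \cite{Hep16} concerns other Coxeter groups. Fix a finite Coxeter diagram with a distinguished vertex $s_1$, and attach to it a path $s_1-s_2-\cdots-s_n$ with new vertices $s_2,\dots,s_n$. The resulting Coxeter groups $W_n$ satisfy homological stability with slope $\frac12$. These families include $A_n$, $B_{n+1}$ and $D_{n+2}$, and also families such as $E_{n+3}$ whose members are eventually infinite. The second direction \cite{Hep22} concerns deformation: the Iwahori--Hecke algebras of symmetric groups also satisfy stability with slope $\frac12$. Moselle \cite{Mos} proved stability for Iwahori--Hecke algebras of type $B$. These works leave open whether the two extensions can be combined, and to our knowledge this was unknown even in type $D$.
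\begin{enumerate}
\item[(1)] \emph{Do the Iwahori--Hecke algebras of all the families $W_n$ satisfy homological stability?}
\end{enumerate}

\paragraph*{The role of the quantum characteristic}
Let $q$ be the parameter of $s_1$, put $[m]=1+q+\dots+q^{m-1}$, and let $\ell$ be the least positive integer with $[\ell]=0$. The slope $\frac12$ is optimal for symmetric groups in characteristic two, but there is evidence that it can be improved for larger $\ell$. In type $A$ and characteristic zero, the computation of Benson, Erdmann and Mikaelian \cite{BEM} gives slope $2-\frac2\ell$. Akita \cite{Aki} proved that the $p$-local homology of many Coxeter groups vanishes in degrees $1,\dots,2p-4$. Neither result covers a general $q$ in positive characteristic.
\begin{enumerate}
\item[(2)] \emph{How does the stable range depend on $\ell$ and on the characteristic of the field?}
\end{enumerate}

\paragraph*{Contributions and main results}
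We answer both questions. Let $W_0$ be obtained from $W_1$ by deleting $s_1$, and let $\He_n$ be the Iwahori--Hecke algebra of $W_n$. The relative groups $H_i(\He_n,\He_{n-1})$ form a long exact sequence with the stabilisation maps $H_i(\He_{n-1})\to H_i(\He_n)$. For a field of characteristic $p$ put
\[
\beta(w)=\lfloor w/p\rfloor+\lceil w/p\rceil\quad\text{if }p>0,\qquad \beta(w)=\min\{w,1\}\quad\text{if }p=0.
\]
We allow $\ell=\infty$, with the convention $1/\ell=0$.

\begin{thmintro}[Theorems \ref{main} and \ref{typeA}]
Let $k$ be a field of characteristic $p$. For every family $W_n$, all nonzero parameters and all $n\geq1$,
\[
H_i(\He_n,\He_{n-1})=0\qquad\text{for}\qquad i<\Big(2-\frac2\ell\Big)n-\beta(\lfloor n/\ell\rfloor).
\]
In type $A$, the group $H_i(\He(\Sy_m),\He(\Sy_{m-1}))$ vanishes unless $m=\ell w$ and $i\geq(2\ell-2)w-\beta(w)$. If $p>0$ and $w\equiv0,1\pmod p$, then it is nonzero for $i=(2\ell-2)w-\beta(w)$.
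\end{thmintro}

So in positive characteristic no larger slope is valid for all families when $\ell$ is finite. In characteristic zero the same conclusion follows from \cite{BEM}. Change of rings gives the answer to (1).

\begin{thmintro}[Corollary \ref{rings}]
Let $k$ be a commutative ring, let the parameters be units, and let $e\geq2$ be such that $[1],\dots,[e-1]$ are units. Then $H_i(\He_{n-1})\to H_i(\He_n)$ is surjective for $i\leq(2-\frac3e)n$ and bijective for $i\leq(2-\frac3e)n-1$.
\end{thmintro}

The choice $e=2$ is always allowed and gives slope $\frac12$. For this choice our range of bijectivity is one degree shorter than those of \cite{Hep16,Hep22} in the cases treated there. If $1+q$ is a unit, the slope is at least $1$. We do not claim that the slope is optimal for each individual family.

Several ideas in the proof come from earlier work. The basis in Lemma \ref{basis} is a deformed version of those of Solomon \cite{Sol} and of Davis, Dymara, Januszkiewicz and Okun \cite{DDJO}; see also Mathas \cite{Mat94}. Deducing stability from the homology of Steinberg-type modules through a bar construction is the strategy of Galatius, Kupers and Randal-Williams \cite{GKRW}. The freeness argument in Proposition \ref{free} is that of Dold \cite{Dold}, applied to a derivation of nonzero cohomological degree.

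\paragraph*{Organisation}
Section \ref{prelim} constructs the complexes that compute relative homology. Section \ref{signs} establishes the vanishing range between the sign and the trivial module. Section \ref{divided} studies the edge of that range and settles type $A$. Section \ref{general} treats arbitrary families, and Section \ref{apps} deals with general ground rings and with Coxeter groups.

\section{Preliminaries}\label{prelim}

Until Section \ref{apps}, $k$ is a field. Let $(W,S)$ be a Coxeter system with $S$ finite and length function $l$. Choose $q_s\in k^\times$ for $s\in S$, equal on conjugate generators. The Iwahori--Hecke algebra $\He$ has generators $T_s$, subject to the braid relations and $(T_s-q_s)(T_s+1)=0$, and has a basis $\{T_w\}_{w\in W}$. The modules $\one$ and $\sgn$ are given by $T_s\mapsto q_s$ and $T_s\mapsto-1$. We write $q_w$ for the value of $T_w$ on $\one$.

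For $J\subseteq S$, the algebra $\He$ is free on both sides over the parabolic subalgebra $\He_J$. We use Shapiro's lemma and the K\"unneth formula without comment. The automorphism $T_s\mapsto q_s-1-T_s$ preserves every $\He_J$ and interchanges $\one$ and $\sgn$. Hence
\begin{equation}\label{swap}
\Tor^{\He}_i(\sgn,\one)\simeq\Tor_i^{\He}(\one,\sgn),\qquad \Tor_i^{\He}(\one,\sgn)^*\simeq\Ext^i_{\He}(\sgn,\one),
\end{equation}
compatibly with inclusions of parabolic subalgebras. A central element acts on $\Tor$ in the same way through either argument. So $\Tor$ vanishes between two modules on which a central element acts by different scalars.

\subsection{A resolution by induced sign modules}

Call $J\subseteq S$ \textbf{spherical} if $W_J$ is finite. For such $J$ put $y_J=\sum_{w\in W_J}(-1)^{l(w)}q_w^{-1}T_w$. Then $\He y_J\simeq\Ind_J^S\sgn$, and $\He y_J\subseteq\He y_{J'}$ for $J'\subseteq J$. After ordering $S$, alternating sums of these inclusions define a complex
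\[
P_S=\bigoplus_{J\text{ spherical}}\He y_J,\qquad\text{with $\He y_J$ in homological degree }|J|.
\]

\begin{Lemma}\label{basis}
The complex $P_S$ is a resolution of $\one$. This holds over any commutative ring in which the $q_s$ are units.
\end{Lemma}
\begin{proof}
For $w\in W$ the right descent set $D(w)$ is spherical, and $w=uw_{D(w)}$ with lengths adding, where $w_J$ is the longest element of $W_J$. Put $b_w=T_uy_{D(w)}$. This is a unit multiple of $T_w$ plus shorter terms, so the $b_w$ form a basis of $\He$.

If $D(w)\supseteq J$, then $b_w\in\He y_J$. Conversely, $\He y_J$ has a basis $T_uy_J$, with $u$ of minimal length in $uW_J$. So every term $T_w$ of maximal length in an element of $\He y_J$ satisfies $D(w)\supseteq J$. By induction on length, $\He y_J$ is spanned by the $b_w$ with $D(w)\supseteq J$.

As a complex of $k$-modules, $P_S$ is therefore the direct sum over $w$ of the augmented chain complexes of the simplices with vertex sets $D(w)$. These are exact for $w\neq1$. Finally, $H_0(P_S)=\He/\sum_s\He y_{\{s\}}=\one$.
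\end{proof}

\subsection{Relative homology}

For $T\subseteq S$ let $P_S(T)$ be the quotient of $P_S$ formed by the summands with $J\supseteq T$. For a one-dimensional right module $\chi$ put
\[
K_*(S,T;\chi)=H_*\big(\chi\otimes^{\mathbf L}_{\He}P_S(T)\big),\qquad K_*(S,T)=K_*(S,T;\one).
\]
By Lemma \ref{basis}, $K_*(S,\emptyset;\chi)=\Tor^{\He}_*(\chi,\one)$. For $s\notin T$, the summands with $s\notin J$ form the subcomplex $\Ind P_{S\setminus s}(T)$ of $P_S(T)$. This gives a long exact sequence
\begin{equation}\label{les}
\cdots\to K_i(S\setminus s,T;\chi)\to K_i(S,T;\chi)\to K_i(S,T\cup s;\chi)\to K_{i-1}(S\setminus s,T;\chi)\to\cdots.
\end{equation}
For $T=\emptyset$ the first map is induced by $\He_{S\setminus s}\subseteq\He$. Thus $K_*(S,\{s\})=H_*(\He,\He_{S\setminus s})$.

Let $\Sy_m$ have generators $s_1,\dots,s_{m-1}$ and parameter $q$, and put $E_*(m)=H_*(\He(\Sy_m),\He(\Sy_{m-1}))$ for $m\geq2$. We recall some standard facts on the Jucys--Murphy elements $L_i=\sum_{j<i}q^{j-i}T_{(j,i)}$; see \cite[Chapter 3]{Mat99}. Symmetric polynomials in $L_1,\dots,L_m$ are central. They act on a Specht module by evaluation at the numbers $[c]$, where $c$ runs through the contents of the partition and $[-c]=-q^{-c}[c]$. Note that $[c]=[c']$ exactly when $c\equiv c'\pmod\ell$. For $\ell=\infty$, congruence means equality.

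\begin{Lemma}\label{notdiv}
If $\ell\nmid m$, then $E_*(m)=0$.
\end{Lemma}
\begin{proof}
We have $E_i(m)=\Tor_{i-1}(\one,D)$, where $D$ is the kernel of $\Ind_{\Sy_{m-1}}^{\Sy_m}\one\to\one$. The module $D$ is a specialisation of a lattice in the generic Specht module for $(m-1,1)$. So the scalars by which $\sum_iL_i$ acts on $\one$ and on $D$ differ by $[m-1]-[-1]=q^{-1}[m]\neq0$.
\end{proof}

\section{Extensions between the sign and the trivial module}\label{signs}

\subsection{Classical types}

Let $G_n$ be either $\Sy_n$, or the group of type $B_n$ with one further generator $s_0$. In both cases $G_0$ is trivial. Let $\chi$ be a one-dimensional module with $\chi(T_{s_i})=-1$ for $i\geq1$. In type $B$ either value of $\chi(T_{s_0})$ is allowed. Put $M_*(n)=\Tor_*^{\He(G_n)}(\chi,\one)$.

For $J\subseteq S$ let $d(J)$ be the least $d\geq1$ with $s_{n-d}\notin J$. Thus $d(S)=n$ in type $A$ and $d(S)=n+1$ in type $B$. The conditions $d(J)\leq d$ filter $P_S$ by subcomplexes. For $1\leq d\leq n$, the sets with $d(J)=d$ are the unions of $\{s_{n-d+1},\dots,s_{n-1}\}$ with a set of generators of $G_{n-d}$. By Lemma \ref{basis}, the $d$-th subquotient therefore contributes
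\begin{equation}\label{piece}
M_*(n-d)\otimes\Tor_*^{\He(\Sy_d)}(\sgn,\sgn),\quad\text{with degrees raised by }d-1,
\end{equation}
to a spectral sequence converging to $M_*(n)$. In type $B$ there is one more subquotient, and it contributes only in degrees at least $n$.

Write $\Sigma$ for a set of positive integers outside which $M_*(n)=0$ for $n\geq1$, and put $c(n)=n-|\Sigma\cap[1,n]|$.

\begin{Lemma}\label{count}
$M_i(n)=0$ for $i<c(n)$.
\end{Lemma}
\begin{proof}
We use induction, the case $n=0$ being clear. We may assume $n\in\Sigma$. Then \eqref{piece} lies in degrees at least
\[
c(n-d)+d-1=n-1-|\Sigma\cap[1,n-d]|\geq c(n).\qedhere
\]
\end{proof}

In type $A$, the contents of $\one$ and $\sgn$ are $0,\dots,n-1$ and $1-n,\dots,0$. They agree as multisets modulo $\ell$ only if $n\equiv0,1\pmod\ell$. So in type $A$ we take $\Sigma=\{n\geq1: n\equiv0,1\bmod\ell\}$. For finite $\ell$ this gives
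\begin{equation}\label{cA}
c(\ell a)=(\ell-2)a.
\end{equation}

\begin{Prop}\label{classical}
Let $W$ be $\Sy_n$, or of type $B_n$ or $D_n$, and let $q$ be the parameter of $\Sy_n\subseteq W$. Then $\Tor_i^{\He}(\one,\sgn)=0$ for $i<(1-\frac2\ell)(n-1)$.
\end{Prop}
\begin{proof}
We first prove this bound for all the groups $M_*(n)$. If $\Sigma$ consists of the multiples of $\ell$ and at most one further residue class, then $|\Sigma\cap[1,n]|\leq1+2(n-1)/\ell$, and Lemma \ref{count} applies. This settles type $A$.

Consider type $B$ with $q\neq1$. Symmetric polynomials in the elements $X_1=T_{s_0}$ and $X_{i+1}=q^{-1}T_{s_i}X_iT_{s_i}$ are central. The $X_i$ act on $\one$ by $q_{s_0}q^{i-1}$ and on $\chi$ by $\chi(T_{s_0})q^{1-i}$. If $\ell\nmid n$, no scalar other than $1$ preserves the multiset $\{1,q,\dots,q^{n-1}\}$. So in this case $M_*(n)\neq0$ forces $q_{s_0}=\chi(T_{s_0})q^{1-n}$. This determines $n$ modulo $\ell$, and Lemma \ref{count} applies again.

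Consider type $B$ with $q=1$. Then $\He=A^{\otimes n}\rtimes\Sy_n$, where $A=\He_{\{s_0\}}$. With $V=\Tor_*^A(\chi,\one)$, there is a spectral sequence $H_*(\Sy_n;\sgn\otimes V^{\otimes n})\Rightarrow M_*(n)$. We have $\dim V_0\leq1$ and
\[
V^{\otimes n}=\bigoplus_j\Ind_{\Sy_{n-j}\times\Sy_j}^{\Sy_n}\big(V_0^{\otimes (n-j)}\otimes V_{>0}^{\otimes j}\big).
\]
By type $A$, the $j$-th summand contributes in total degrees at least $(1-\frac2\ell)(n-j-1)+j\geq(1-\frac2\ell)(n-1)$.

By \eqref{swap}, only type $D$ remains. Let $\He'$ be the algebra of type $B_n$ with $q_{s_0}=1$. The algebra $\He$ of type $D_n$ is its subalgebra generated by $T_{s_0}T_{s_1}T_{s_0}$ and the $T_{s_i}$ with $i\geq1$, and $\He'=\He\oplus\He T_{s_0}$. Hence $\Tor^{\He}_*(\sgn,\one)=\Tor_*^{\He'}(\sgn\otimes_{\He}\He',\one)$. The induced module has two composition factors, both of the form $\chi$ considered above.
\end{proof}

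\subsection{The edge of the vanishing range in type $A$}

\begin{Lemma}\label{edge}
Assume that $\ell$ is finite.
\begin{enumerate}
\item[(a)] $\Ext^{\ell-2}_{\He(\Sy_\ell)}(\sgn,\one)$ is one-dimensional.
\item[(b)] For $a\geq2$, restriction to $\Sy_{\ell(a-1)}\times\Sy_\ell$ is injective on $\Ext^{(\ell-2)a}_{\He(\Sy_{\ell a})}(\sgn,\one)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
By \eqref{swap}, we may prove the dual statements for $M_*(n)$.

(a) Let $P'\subseteq P_S$ be the subcomplex with $J\neq S$. Among the contributions \eqref{piece} with $d<\ell$, only the one with $d=\ell-1$ is nonzero. Proper parabolic subalgebras of $\He(\Sy_\ell)$ are semisimple. So $P'$ consists of projective modules, and $\sgn\otimes_{\He}P'$ has one-dimensional homology, placed in degree $\ell-2$.

After applying $\sgn\otimes_{\He}-$, the components of the differential leaving $\He y_S$ are the Gaussian binomial coefficients $\binom{\ell}{r}_{q^{-1}}$ with $0<r<\ell$. These are zero. Hence the connecting map from the quotient $P_S/P'=\sgn[\ell-1]$ to degree $\ell-2$ vanishes, and $M_{\ell-2}(\ell)=k$.

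(b) Put $n=\ell a$ and $t=s_{n-\ell}$. By \eqref{les} and \eqref{cA}, it suffices to show that $K_i(S,\{t\};\sgn)=0$ for $i\leq c(n)$. Filter $P_S(\{t\})$ by $d(J)$. The value $d=\ell$ does not occur.

For $d>\ell$ the contribution is \eqref{piece}. The interval $(n-d,n]$ contains the three elements $n-\ell$, $n-\ell+1$ and $n$ of $\Sigma$. So this contribution lies in degrees at least $c(n)+2$.

For $d<\ell$ the contribution is \eqref{piece} with $M_*(n-d)$ replaced by the relative term of the map
\[
M_*(n-\ell)\otimes M_*(\ell-d)\to M_*(n-d).
\]
If $d\leq\ell-2$, both sides vanish, since $\ell-d,\,n-d\notin\Sigma$. If $d=\ell-1$, the map is surjective, because $[n-\ell+1]\neq0$ implies that $\Ind_{\Sy_{n-\ell}}^{\Sy_{n-\ell+1}}\one\to\one$ splits. The relative term then lies in degrees at least $c(n-\ell)+1$, and the contribution lies in degrees at least $c(n-\ell)+\ell-1=c(n)+1$.
\end{proof}

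\section{Divided powers and the stable range in type $A$}\label{divided}

Throughout this section $\ell$ is finite.

\subsection{The transfer algebra}

For a composition $\nu$ of $N$, let $\Sy_\nu\subseteq\Sy_N$ be the Young subgroup and $y_\nu$ the corresponding element $y_J$. Put
\[
B_a=\Ext^*_{\He(\Sy_{\ell a})}(\sgn,\one),\qquad B=\bigoplus_{a\geq0}B_a.
\]
For $\He=\He(\Sy_{\ell a+\ell b})$ we have $B_a\otimes B_b=\Ext^*_{\He}(\He y_{(\ell a,\ell b)},\one)$. So the inclusion $\He y_{(\ell a+\ell b)}\subseteq\He y_{(\ell a,\ell b)}$ induces a \textbf{transfer} map $B_a\otimes B_b\to B_{a+b}$. By transitivity of these inclusions, $B$ is an associative algebra with $B_0=k$.

An element of $B_a$ of degree $(\ell-2)a+\varepsilon$ is said to have \textbf{weight} $a$ and \textbf{excess} $\varepsilon$. Both gradings are multiplicative, and the excess is nonnegative by \eqref{cA}. Let $\Gamma\subseteq B$ be the subalgebra of excess zero.

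By Lemma \ref{edge}(a), the excess zero part of $B_1$ is spanned by one element $z$. For $x\in B_a$, define $\rho(x)\in B_{a-1}$ by requiring that $\rho(x)\otimes z$ be the component in $B_{a-1}\otimes kz$ of the restriction of $x$ to $\Sy_{\ell(a-1)}\times\Sy_\ell$. Put $\rho(B_0)=0$. The map $\rho$ preserves excess, and $\rho(z)=1$.

\begin{Lemma}\label{leibniz}
For $x\in B$ and $g\in\Gamma$ we have $\rho(xg)=x\rho(g)+\rho(x)g$.
\end{Lemma}
\begin{proof}
Let $x$ and $g$ have weights $a,b\geq1$, and put $N=\ell(a+b)$, $\nu=(\ell a,\ell b)$ and $\mu=(N-\ell,\ell)$. Transfer followed by restriction is induced by the map $\He y_\mu\to\He y_\nu$ with $y_\mu\mapsto y_{(N)}$. Split the sum defining $y_{(N)}$ into double cosets $\Sy_\mu u\Sy_\nu$, with $u$ of minimal length. These cosets are indexed by $0\leq r\leq\ell$. Put
\[
\alpha=(\ell a-r,\ \ell b-\ell+r,\ r,\ \ell-r),\qquad \alpha'=(\ell a-r,\ r,\ \ell b-\ell+r,\ \ell-r).
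\]
Then $u$ interchanges the two middle blocks, and the $r$-th summand of the map is
\[
\He y_\mu\subseteq\He y_\alpha\longrightarrow\He y_{\alpha'}\longrightarrow\He y_\nu,\qquad y_\alpha\mapsto(-q)^{-l(u)}T_uy_{\alpha'},\quad y_{\alpha'}\mapsto y_\nu.
\]
On $\Ext^*(-,\one)$, the last map induces restriction and the first induces transfer. Since $T_u$ acts on $\one$ by $q^{l(u)}$, the middle map induces $(-1)^{l(u)}$ times the graded interchange of the two middle tensor factors.

The summand $r=0$ contributes $x\rho(g)$. The summand $r=\ell$ contributes $\rho(x)g$ with the sign $(-1)^{\ell^2b+(\ell-2)^2b}=1$. For $0<r<\ell$, the last tensor factor is a transfer from the semisimple algebra $\He(\Sy_r\times\Sy_{\ell-r})$, so it has degree zero. If $\ell>2$, it has no component along $z$. If $\ell=2$, this transfer is zero because $y_{(2)}$ annihilates $\one$.
\end{proof}

\begin{Prop}\label{free}
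The algebra $\Gamma$ is a divided power algebra on one generator of weight one, and $B$ is free as a right $\Gamma$-module.
\end{Prop}
\begin{proof}
By Lemma \ref{edge}, $\rho\colon\Gamma_a\to\Gamma_{a-1}$ is injective for $a\geq1$. We claim that $\Gamma_a\neq0$. In characteristic zero this follows from $\rho^a(z^a)=a!$. In general, $q$ is a root of the $\ell$-th cyclotomic polynomial, including when $q=1$ and $\ell=p$. So there is a homomorphism $\mathbb Z[\zeta_\ell]\to k$ with $\zeta_\ell\mapsto q$. Over $\mathbb Z[\zeta_\ell]$, choose a resolution of $\sgn$ by finitely generated free modules over the Hecke algebra. It remains a resolution after any change of ground ring. So the dimension of each $\Ext$ group over $k$ is at least its dimension over $\mathbb Q(\zeta_\ell)$, which proves the claim.

Hence $\Gamma$ has a basis $\gamma_0=1,\gamma_1,\dots$ with $\rho(\gamma_a)=\gamma_{a-1}$. Lemma \ref{leibniz}, Pascal's rule and the injectivity of $\rho$ give $\gamma_a\gamma_b=\binom{a+b}{a}\gamma_{a+b}$.

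For $x\in\ker\rho$ we have $\rho(x\gamma_a)=x\gamma_{a-1}$. Applying powers of $\rho$ shows that the multiplication map $\ker\rho\otimes\Gamma\to B$ is injective. It is surjective by induction on weight: if $\rho(x)=\sum_ax_a\gamma_a$ with $x_a\in\ker\rho$, then $x-\sum_ax_a\gamma_{a+1}\in\ker\rho$.
\end{proof}

\begin{Cor}\label{torB}
The part of $\Tor_t^B(k,k)$ of weight $w$ and excess $\varepsilon$ vanishes if $t>\varepsilon+\beta(w)$. It is nonzero for $\varepsilon=0$ and $t=\beta(w)$ if $w=1$, or if $p>0$ and $w\equiv0,1\pmod p$.
\end{Cor}
\begin{proof}
If $p=0$, then $\Gamma=k[\gamma_1]$. If $p>0$, then $\Gamma=\bigotimes_{i\geq0}k[\gamma_{p^i}]/(\gamma_{p^i}^p)$. The $\Tor$ groups of the $i$-th factor are one-dimensional, of weight $jp^{i+1}$ in degree $2j$ and of weight $jp^{i+1}+p^i$ in degree $2j+1$. So the least weights in $\Tor_{2j}^\Gamma(k,k)$ and $\Tor^\Gamma_{2j+1}(k,k)$ are $jp$ and $jp+1$. In either characteristic, $\Tor_v^\Gamma(k,k)$ vanishes in weights at most $w$ when $v>\beta(w)$. The second assertion also follows, since $\Tor^\Gamma(k,k)$ is the excess zero part of $\Tor^B(k,k)$.

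The normalised bar resolution of $k$ relative to $\Gamma\subseteq B$ has terms
\[
B\otimes_\Gamma N_u,\qquad N_u=(B/\Gamma)^{\otimes_\Gamma u}\otimes_\Gamma k.
\]
By Proposition \ref{free}, $\Tor^B(k,B\otimes_\Gamma N_u)=\Tor^\Gamma(k,N_u)$. We obtain a spectral sequence $\Tor_v^\Gamma(k,N_u)\Rightarrow\Tor^B_{u+v}(k,k)$. The module $N_u$ has excess at least $u$. Filtering it by weight shows that $\Tor_v^\Gamma(k,N_u)$ vanishes in weight $w$ for $v>\beta(w)$. So $u+v\leq\varepsilon+\beta(w)$ for every nonzero term.
\end{proof}

\subsection{The relative homology}

\begin{Theorem}\label{typeA}
For $w\geq1$ we have $E_i(\ell w)=0$ for $i<(2\ell-2)w-\beta(w)$. The group in degree $(2\ell-2)w-\beta(w)$ is nonzero if $w=1$, or if $p>0$ and $w\equiv0,1\pmod p$.
\end{Theorem}
\begin{proof}
Put $N=\ell w$, so that $E_*(N)=K_*(S,\{s_{N-1}\})$. Add to $\{s_{N-1}\}$ the generators $s_j$ with $j<N-1$ and $\ell\nmid j$, in increasing order of $j$. When $s_j$ is added, the first term of \eqref{les} has the tensor factor $E_*(N-j)$, which is zero by Lemma \ref{notdiv}. Hence
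\[
E_*(N)\simeq K_*(S,T),\qquad T=\{s_j:\ell\nmid j\}.
\]

The sets $J\supseteq T$ correspond to the compositions $(\ell a_1,\dots,\ell a_t)$ of $N$ with positive parts, and $|J|=N-t$. Filter $P_S(T)$ by $|J|$. This gives a spectral sequence converging to the dual $\Ext^*_{\He}(P_S(T),\one)$ of $E_*(N)$, with first page
\[
\bigoplus_{a_1+\dots+a_t=w}B_{a_1}\otimes\dots\otimes B_{a_t}.
\]
The first differential is a signed sum of products of adjacent factors. Any two choices of signs making the faces of a cube anticommute differ by rescaling its vertices. So the first page is the weight $w$ part of the reduced bar complex of $B$, and the second page is the weight $w$ part of $\Tor_*^B(k,k)$.

A class of excess $\varepsilon$ in $\Tor^B_t(k,k)$ has total degree
\[
N-t+(\ell-2)w+\varepsilon=(2\ell-2)w+\varepsilon-t.
\]
The vanishing now follows from Corollary \ref{torB}.

The $r$-th differential lowers excess by $r-1$. So classes of excess zero on the second page are permanent cycles. Those with $t=\beta(w)$ are never boundaries, because the second page vanishes in smaller total degrees. Corollary \ref{torB} provides such classes in the stated cases.
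\end{proof}

\section{Stability for an arbitrary family}\label{general}

Let $S_n=S_0\sqcup\{s_1,\dots,s_n\}$ be the generating set of the group $W_n$ of the introduction. The $s_j$ are conjugate, so they have the same parameter $q$. For $a\geq0$ put
\[
Z_*(a)=K_*(S_a,\{s_1,\dots,s_a\}).
\]
In particular, $Z_*(0)=H_*(\He_0)$.

\begin{Prop}\label{steinberg}
$Z_i(a)=0$ for $i<(2-\frac2\ell)a$.
\end{Prop}
\begin{proof}
Let $a\geq1$. Filtering by $|J|$, it suffices to show that
\begin{equation}\label{need}
\Tor_j^{\He_J}(\one,\sgn)\neq0\quad\Longrightarrow\quad |J|+j\geq\Big(2-\frac2\ell\Big)a
\end{equation}
for every spherical $J\subseteq S_a$ containing $s_1,\dots,s_a$. By the K\"unneth formula we may replace $J$ by its connected component containing these vertices. Put $r=|J|$.

If $J$ has type $A_r$, then $r\geq a$, and Proposition \ref{classical} gives $j\geq(1-\frac2\ell)r$. If $J$ has type $B_r$ with $r\geq2$ or $D_r$ with $r\geq4$, then $r\geq a+1$. For $a=1$ this already gives \eqref{need}. For $a\geq2$ the parameter of $\Sy_r\subseteq W_J$ is $q$, and Proposition \ref{classical} gives $j\geq(1-\frac2\ell)(r-1)$. So \eqref{need} holds in the classical types.

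The path $s_1,\dots,s_a$ has simple edges, and only $s_1$ can be joined to other vertices. In the remaining types this bounds $a$ as follows.
\[
\begin{array}{c|ccccccc}
J&I_2(m)&F_4&E_6&E_7&H_3&E_8&H_4\\\hline
a\leq&1&2&3&4&2&5&3\\
2a-r\leq&0&0&0&1&1&2&2
\end{array}
\]
If $\ell=2$, then \eqref{need} follows from $r\geq a$. Assume that $\ell>2$, so $q\neq-1$. Then $\Tor_0(\one,\sgn)=0$, which leaves only $E_8$ and $H_4$.

For these two types we must show that $\Ext^1(\sgn,\one)=0$. All parameters equal $q$, so in an extension $T_s$ acts by a matrix $\left(\begin{smallmatrix}q&x_s\\0&-1\end{smallmatrix}\right)$. If $s$ and $t$ commute, then $(1+q)(x_s-x_t)=0$. In both types the graph of commuting pairs of generators is connected. So all $T_s$ act by the same diagonalisable matrix, and the extension splits.
\end{proof}

\begin{Theorem}\label{main}
For $n\geq1$ we have $H_i(\He_n,\He_{n-1})=0$ for $i<(2-\frac2\ell)n-\beta(\lfloor n/\ell\rfloor)$.
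\end{Theorem}
\begin{proof}
For $0\leq j\leq n-1$ put $U_j=\{s_1,\dots,s_j\}\cup\{s_n\}$. Then $K_*(S_n,U_0)=H_*(\He_n,\He_{n-1})$ and $K_*(S_n,U_{n-1})=Z_*(n)$. Deleting $s_j$ from $S_n$ leaves the group $W_{j-1}\times\Sy_{n-j+1}$. So \eqref{les} gives, for $1\leq j\leq n-1$, exact sequences
\begin{equation}\label{steps}
\big(Z_*(j-1)\otimes E_*(n-j+1)\big)_i\longrightarrow K_i(S_n,U_{j-1})\longrightarrow K_i(S_n,U_j).
\end{equation}
By Lemma \ref{notdiv}, the left term is zero unless $n-j+1=\ell w$ with $1\leq w\leq\lfloor n/\ell\rfloor$. In that case, Proposition \ref{steinberg} and Theorem \ref{typeA} show that it lies in degrees at least
\[
\Big(2-\frac2\ell\Big)(n-\ell w)+(2\ell-2)w-\beta(w)=\Big(2-\frac2\ell\Big)n-\beta(w).
\]
The function $\beta$ is nondecreasing. So in the stated range $H_i(\He_n,\He_{n-1})$ embeds in $Z_i(n)$, which is zero by Proposition \ref{steinberg}.
\end{proof}

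\section{Applications}\label{apps}

\subsection{Arbitrary ground rings}

\begin{Cor}\label{rings}
Let $k$ be a commutative ring and $e\geq2$. Assume that the parameters and $[1],\dots,[e-1]$ are units of $k$. Then, for $n\geq1$, we have $H_i(\He_n,\He_{n-1})=0$ for $i\leq(2-\frac3e)n$.
\end{Cor}
\begin{proof}
Suppose first that $k$ is a field, so that $\ell\geq e$, and let $i\leq(2-\frac3e)n$. Then $Z_i(n)=0$. Since $\beta(w)\leq w$, the groups $E_*(m)$ lie in degrees at least $(2-\frac3e)m$. So by Proposition \ref{steinberg} the left term of \eqref{steps} vanishes for $j\geq2$. For $j=1$ it equals $Z_0(0)\otimes E_i(n)=E_i(n)$.

We are therefore done unless $\ell\mid n$. In that case $H_i(\He_n,\He_{n-1})$ is the image of $E_i(n)$ under the map induced by the subcomplex of $P_{S_n}(\{s_n\})$ with $J\subseteq\{s_2,\dots,s_n\}$. This lies in the subcomplex with $J\subseteq\{s_1,\dots,s_n\}$. So the map factors through $E_i(n+1)$, which is zero by Lemma \ref{notdiv}.

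For general $k$, let $O$ be the Laurent polynomial ring over $\mathbb Z$ in the parameters, with $[1],\dots,[e-1]$ inverted. Let $C$ be the mapping cone of the map between the bar complexes computing $H_*(\He_{n-1})$ and $H_*(\He_n)$ over $O$. It is a nonnegatively graded complex of free $O$-modules, and $C\otimes_Ok$ computes the relative homology over $k$.

The ring $O$ is Noetherian, and there are finitely many spherical subsets, each with $\He_J$ of finite rank. So by Lemma \ref{basis} every $H_i(C)$ is finitely generated. By Nakayama's lemma, the lowest nonzero homology group of $C$ remains nonzero over some residue field of $O$. By the case of fields, $C$ is exact in degrees at most $(2-\frac3e)n$. Hence so is $C\otimes_Ok$.
\end{proof}

\subsection{Coxeter groups}

When all parameters equal $1$ and $k=\mathbb F_p$, we have $\ell=p$. For odd $p$, the results above then improve the slope $\frac12$ of \cite{Hep16} for the groups themselves.

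\begin{Cor}
Let $p$ be a prime. For every family $W_n$ and every $n\geq1$, we have $H_i(W_n,W_{n-1};\mathbb F_p)=0$ whenever
\[
i\leq\Big(2-\frac3p\Big)n\qquad\text{or}\qquad i<\Big(2-\frac2p-\frac2{p^2}\Big)n-1.
\]
\end{Cor}
\begin{proof}
The first range is Corollary \ref{rings} with $e=p$. The second follows from Theorem \ref{main}, since $\beta(w)\leq 2w/p+1$.
\end{proof}

\end{document}
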